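\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\mn}{\medskip\noindent}

\title{Fractional expectation-thresholds by exact halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frankston, Kahn, Narayanan and Park that $p_c(\f)=O(q_f(\f)\log\ell(\f))$ for every increasing family $\f$. One application of Jensen's inequality shows that a random set of density $4q$ halves the expected size of what remains to be covered of a $q$-spread set. The inequality has no error term and assumes nothing about sizes, so it can be iterated as it stands. The proof uses no minimal fragments, no tail estimates and no division into good and bad cases.
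\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the following theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}. It was conjectured by Talagrand~\cite{Talagrand} as a fractional form of the Kahn--Kalai conjecture~\cite{KK}. Definitions are below, and logarithms are to base $2$.

\begin{theorem}\label{main}
For every finite $X$ and increasing $\f\sub 2^X$ other than $\emptyset$ and $2^X$,
\[
p_c(\f)\le 16\,q_f(\f)\log\ell(\f).
\]
\end{theorem}

\noindent
The only outside results we use for this are linear programming duality and Jensen's inequality.

\mn
\textbf{Thresholds.}
A family $\f\sub 2^X$ is \emph{increasing} if it is closed under taking supersets. Let $\mu_p(Y)=p^{|Y|}(1-p)^{|X\sm Y|}$ for $Y\sub X$. For $\f$ as in Theorem~\ref{main}, $\mu_p(\f)$ is strictly increasing in $p$, and the \emph{threshold} $p_c(\f)$ is the point at which it equals $1/2$. The family is \emph{weakly $q$-small} if some $g:2^X\to[0,\infty)$ satisfies
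\[
\sum_{U\sub S}g(U)\ge 1\quad\text{for all }S\in\f,
\qquad\text{and}\qquad
\sum_{U\sub X}g(U)q^{|U|}\le \frac12 .
\]
The \emph{fractional expectation-threshold} $q_f(\f)$ is the largest such $q$. Finally, $\ell(\f)$ is the largest size of a minimal member of $\f$, with the usual convention that it is taken to be $2$ when that size is $1$.

\mn
\textbf{Spread.}
A random subset $S$ of $X$ is \emph{$q$-spread} if
\[
\pr(U\sub S)\le q^{|U|}\quad\text{for all }U\sub X.
\]
As in~\cite{FKNP}, duality reduces Theorem~\ref{main} to a statement about spread sets. The form below is the one suited to induction.

\begin{theorem}\label{spread}
Let $0<q<1/4$, and let $S$ be a $q$-spread random member of an increasing family $\f\sub2^X$. If $m\ge0$ and $W_1,\ldots,W_m$ are independent with law $\mu_{4q}$, then
\[
\pr(W_1\cup\cdots\cup W_m\notin\f)\le 2^{-m}\,\E|S|.
\]
\end{theorem}

\noindent
So density $4q\lceil\log(\E|S|/\varepsilon)\rceil$ gives failure probability at most $\varepsilon$. This is the optimal order in $\varepsilon$ (see Bell~\cite{Bell}), and only the average size of $S$ enters.

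\mn
\textbf{Earlier proofs.}
The method goes back to Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}. One exposes the random set in rounds, and after seeing a portion $W$ one replaces $S$ by a \emph{fragment} $A\sm W$, where $A\sub S\cup W$ is another member of the family. In~\cite{FKNP} the fragments are controlled by separate counts of ``pathological'' and ``nonpathological'' pairs, and Janson's inequality handles the last round. Rao~\cite{Rao1} instead followed the expected size of the fragment, using a prefix code with two cases. Tao~\cite{Tao} recast this in terms of entropy, and Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ} gave a truncated second moment argument.

Park and Pham~\cite{PP} proved the full Kahn--Kalai conjecture, which implies Theorem~\ref{main}. They take a \emph{minimum} fragment $T$ and count pairs $(W,T)$ through their union. The simplest proofs we know of are versions of theirs, due to Tran and Vu~\cite{TV}, Rao~\cite{Rao2,Rao3}, and Park and Vondr\'ak~\cite{PV}. These fix a bound on the sizes in each round, split the fragments into large and small, estimate the contribution of the large ones, discard them, and add up the losses. For instance, the one-page induction of~\cite{TV} also separates good from bad $W$, and carries an error term in both its hypothesis and its conclusion.

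All of those steps are absent here. We borrow the rule for choosing $A$ from~\cite{FKNP}, the passage from $(W,T)$ to $W\cup T$ from~\cite{PP} (with product measure, as in~\cite{PV}), and the use of expected size and a Kraft-type inequality from~\cite{Rao1}. What we add is two observations. First, if $A$ is just the earliest available member in a fixed order, then $W\cup T$ already determines $A$, so the fragment need not be minimized. Second, weighting each outcome by $2^{-|A|}$ cancels the number of choices for $T$ exactly, so no bound on sizes is needed. Together they give $\E|T|\le\frac12\E|A|$, and nothing has to be discarded.

\mn
\textbf{Assignments.}
The same inequality yields the bound on expectation in the second main result of~\cite{FKNP} (their Theorem~1.7), which settled the order of magnitude in the axial random assignment problem.

\begin{theorem}\label{assign}
Let $q>0$, let $S$ be a $q$-spread random member of $\h\sub2^X$, and let $\xi_x$ $(x\in X)$ be independent and uniform on $[0,1]$. Then
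\[
\E\min_{B\in\h}\sum_{x\in B}\xi_x\le 8q\,\E|S|.
\]
\end{theorem}

\mn
\textbf{Organisation.}
Section~\ref{easy} has the standard reduction of Theorem~\ref{main} to Theorem~\ref{spread}. The halving inequality is proved in Section~\ref{SML} and iterated in Section~\ref{Sspread}, which completes the proof of Theorem~\ref{main}. Section~\ref{Sassign}, not needed for that proof, treats Theorem~\ref{assign}, and Section~\ref{conc} has a few remarks.

\section{Easy things}\label{easy}

\noindent
\textbf{Usage.}
For $\h\sub2^X$, we write $\langle\h\rangle$ for the family of subsets of $X$ that contain a member of $\h$. The spread set $S$ is always taken independent of the sets $W$ and $W_i$. Note that a random set which is always contained in a $q$-spread set is itself $q$-spread.

\medskip
The next observation is Talagrand's~\cite{Talagrand}; we include its proof.

\begin{proposition}\label{dual}
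If $q_f(\f)<q\le1$, then there is a $(2q)$-spread random minimal member of $\f$.
\end{proposition}

\begin{proof}
Minimize $\sum_U g(U)q^{|U|}$ over $g\ge0$ with $\sum_{U\sub S}g(U)\ge1$ for each minimal $S\in\f$. Since $\f$ is not weakly $q$-small, the minimum exceeds $1/2$. By duality there are weights $\lambda(S)\ge0$ on the minimal members, of total more than $1/2$, with $\sum_{S\supseteq U}\lambda(S)\le q^{|U|}$ for all $U$. If $S$ is drawn with probability proportional to $\lambda$, then $\pr(U\sub S)\le2q^{|U|}\le(2q)^{|U|}$ for $U\ne\emptyset$.
\end{proof}

\begin{proof}[Derivation of Theorem~\ref{main} from Theorem~\ref{spread}]
Put $\ell=\ell(\f)$ and $m=\lceil\log\ell\rceil+1$, so that $m\le2\log\ell$. It suffices to show that $p_c(\f)\le8qm$ for each $q>q_f(\f)$, and we may assume $8qm<1$. Proposition~\ref{dual} gives a $(2q)$-spread $S\in\f$ with $|S|\le\ell$. The union of $m$ independent sets with law $\mu_{8q}$ has law $\mu_p$, where $p=1-(1-8q)^m\le8qm$. By Theorem~\ref{spread}, $\mu_p(\f)\ge1-2^{-m}\ell\ge1/2$, so $p_c(\f)\le p$.
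\end{proof}

\section{Main Lemma}\label{SML}

Fix any linear order on a family $\h\sub2^X$. For $Y\in\langle\h\rangle$, let $\psi(Y)$ be the first member of $\h$ contained in $Y$. The lemma says that, on average, at least half of $\psi(S\cup W)$ comes from $W$. Informally, naming the remaining part $T$ as a subset of $\psi(W\cup T)$ costs one bit per element of that set, while spread saves two bits per element of $T$, and on average the saving cannot exceed the cost.

\begin{lemma}\label{ML}
Let $0<q<1/4$, let $S$ be a $q$-spread random member of $\h$, and let $W$ have law $\mu_{4q}$. Put $A=\psi(S\cup W)$ and $T=A\sm W$. Then $T\sub S$ and
\[
\E|T|\le\tfrac12\,\E|A|.
\]
\end{lemma}

\begin{proof}
We have $T\sub S$ and $A\sub W\cup T\sub W\cup S$. Since $A$ is the first member of $\h$ in $W\cup S$, it is also the first in $W\cup T$. Thus
\begin{equation}\label{decode}
T\sub A=\psi(W\cup T).
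\end{equation}
Write $p=4q$, and fix $Y\in\langle\h\rangle$ and $U\sub\psi(Y)$. If $W\cup T=Y$ and $T=U$, then $W=Y\sm U$ and $U\sub S$. These two events are independent, so
\begin{equation}\label{point}
\pr(W\cup T=Y,\ T=U)\le\mu_p(Y\sm U)\,q^{|U|}\le\mu_p(Y)\,(q/p)^{|U|}=\mu_p(Y)\,4^{-|U|}.
\end{equation}
By \eqref{decode} and \eqref{point},
\[
\E\bigl[4^{|T|}\,2^{-|A|}\bigr]
\le\sum_{Y\in\langle\h\rangle}\ \sum_{U\sub\psi(Y)}\mu_p(Y)\,2^{-|\psi(Y)|}
=\sum_{Y\in\langle\h\rangle}\mu_p(Y)\le1 .
\]
Jensen's inequality now gives $2^{2\E|T|-\E|A|}\le1$.
\end{proof}

\section{Proof of Theorem~\ref{spread}}\label{Sspread}

We use induction on $m$, for all $\f$ and $S$ at once. For $m=0$ the union is empty, and if $\emptyset\notin\f$ then $\E|S|\ge1$.

Let $m\ge1$. Order $\f$ by size, smallest first, breaking ties arbitrarily, and apply Lemma~\ref{ML} with $\h=\f$ and $W=W_1$. Since $S$ is a member of $\f$ contained in $S\cup W_1$, we have $|A|\le|S|$, and so $\E|T|\le\frac12\E|S|$.

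Now condition on $W_1$. This leaves the law of $S$ unchanged, so $T\sub S$ is $q$-spread. Also $T\cup W_1\supseteq A$, so $T$ belongs to the increasing family $\{Y\sub X:Y\cup W_1\in\f\}$. The induction hypothesis for this family gives
\[
\pr(W_1\cup\cdots\cup W_m\notin\f\mid W_1)\le2^{-(m-1)}\,\E\bigl[\,|T|\bigm|W_1\bigr].
\]
Taking expectations completes the proof. \qed

\section{Proof of Theorem~\ref{assign}}\label{Sassign}

If $q\ge1/4$, take $B=S$, with $S$ independent of the $\xi_x$. Otherwise let $p=4q$ and let $W_1,W_2,\ldots$ be independent with law $\mu_p$. Put $V_m=W_1\cup\cdots\cup W_m$ and $\tau_x=\min\{i:x\in W_i\}$. The $\tau_x$ are independent, and $p\tau_x$ stochastically dominates $\xi_x$ because $(1-p)^k\ge1-kp$. So it is enough to show that $\Phi:=\min_{B\in\h}\sum_{x\in B}\tau_x$ has mean at most $2\E|S|$.

For $m\ge0$ set
\[
c_m(B)=\sum_{x\in B}\min(\tau_x,m)+2|B\sm V_m|,
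\qquad
\Phi_m=\min\{c_m(B):B\in\h,\ B\sub S\cup V_m\}.
\]
Then $\Phi_0\le2|S|$, and almost surely $\Phi_m=\Phi$ for all large $m$. By Fatou's lemma we only need $\E\Phi_{m+1}\le\E\Phi_m$.

Condition on $W_1,\ldots,W_m$, which determine $c_m$. List $\h$ in nondecreasing order of $c_m$, and let $B$ be the first member contained in $S\cup V_{m+1}$. Then $c_m(B)\le\Phi_m$, so
\begin{equation}\label{step}
\Phi_{m+1}\le c_{m+1}(B)=c_m(B)-|B\sm V_m|+2|B\sm V_{m+1}|\le\Phi_m-|B\sm V_m|+2|B\sm V_{m+1}|.
\end{equation}
Order the traces of the members of $\h$ on $X\sm V_m$ by their first appearance in the list. Then $B\sm V_m$ is the first trace contained in $(S\cup W_{m+1})\sm V_m$. Lemma~\ref{ML}, applied on $X\sm V_m$ to $S\sm V_m$ and $W_{m+1}\sm V_m$, gives $2\E|B\sm V_{m+1}|\le\E|B\sm V_m|$. With \eqref{step}, this proves $\E\Phi_{m+1}\le\E\Phi_m$. \qed

\section{Concluding remarks}\label{conc}

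\noindent
\textbf{A.}
The version for random sets of fixed size, \cite[Theorem~1.6]{FKNP}, also follows. Let $S\in\f$ be $q$-spread with $|S|\le\ell$, where $\ell\ge2$. Take $m=\lceil2\log\ell\rceil$ and an integer $k$ with $8mq|X|\le k\le|X|$. The union $V$ in Theorem~\ref{spread} has $|V|\le k$ with probability at least $1/2$, by Markov's inequality, and it is uniform given its size. Hence a uniformly random $k$-subset of $X$ lies outside $\f$ with probability at most $2\pr(V\notin\f)\le2/\ell$.

\mn
\textbf{B.}
The coordinates need not be treated alike. Suppose $\pr(U\sub S)\le\prod_{x\in U}q_x$ for all $U$, where $0<q_x<1/4$, and let each $W_i$ contain each $x$ independently with probability $4q_x$. The bound in \eqref{point} is unchanged, and so is the conclusion of Theorem~\ref{spread}.

\mn
\textbf{C.}
Our argument starts from a spread set, so, unlike those of~\cite{PP,TV}, it does not by itself give the integral Kahn--Kalai conjecture. A recent preprint~\cite{OpenAI} shows that the integral and fractional expectation-thresholds agree up to a constant factor, which makes the two statements equivalent. That result is not used here.

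\end{document}
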